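\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}

\title{Sharp endpoint criteria for bifurcation in strongly indefinite elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the least number of bifurcation points of a family of strongly indefinite semilinear elliptic systems whose linearisations at the two ends of the parameter interval are prescribed. In particular, we find a necessary and sufficient condition for the coefficients at the endpoints to force bifurcation. It can be expressed by finite matrices and contains the known comparison criteria. One endpoint may be degenerate, but two degenerate endpoints never force bifurcation. However large the spectral flow is, the endpoints force at most two bifurcation points in dimension one and at most one in higher dimensions. We also find the least number for even nonlinearities.
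\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^N$ be a bounded connected open set with smooth boundary and put $I=[0,1]$. We fix a symmetric $p\times p$ matrix $J$ with $J^2=I_p$ which has both $1$ and $-1$ as eigenvalues, and study the systems
\begin{equation}\label{equ}
\left\{
\begin{aligned}
-J\Delta z&=S_\lambda(x)z+\nabla G(\lambda,x,z)&&\text{in }\Omega,\\
z&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
for $z:\Omega\to\R^p$ and $\lambda\in I$. Here $S_\lambda(x)$ is a symmetric matrix, the gradient is taken in $z$, and $G$ vanishes to second order at $z=0$. The basic example is
\begin{equation}\label{equuv}
\left\{
\begin{aligned}
-\Delta u&=b_\lambda(x)u+c_\lambda(x)v+G'_v(\lambda,x,u,v)&&\text{in }\Omega,\\
-\Delta v&=a_\lambda(x)u+b_\lambda(x)v+G'_u(\lambda,x,u,v)&&\text{in }\Omega,\\
u&=v=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
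where $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $S_\lambda=\left(\begin{smallmatrix}a_\lambda&b_\lambda\\b_\lambda&c_\lambda\end{smallmatrix}\right)$. A parameter value is a \textit{bifurcation point} if non-zero solutions accumulate there at the solution $z=0$. We call a coefficient $S$ \textit{degenerate} if
\begin{equation}\label{equlin}
-J\Delta z=S(x)z\quad\text{in }\Omega,\qquad z=0\quad\text{on }\partial\Omega
\end{equation}
has a non-zero solution. Our question is how much bifurcation is forced by $S_0$ and $S_1$ alone.

The systems \eqref{equ} are variational, with Hessians of infinite Morse index and coindex. By a theorem of Fitzpatrick, Pejsachowicz and Recht \cite{FPR} (see also \cite{PW}), they have a bifurcation point if $S_0$ and $S_1$ are non-degenerate and the spectral flow of the Hessians is not zero. Building on Szulkin's work \cite{Szulkin} on constant coefficients, Waterstraat \cite[Thm.~4.2]{W} turned this into a condition on the coefficients of \eqref{equuv}. Up to exchanging the endpoints, it asks that $S_0$ and $S_1$ be non-degenerate and that
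\begin{equation}\label{condW}
S_0(x)\leq sI_p,\qquad s'I_p\leq S_1(x),\qquad s<\omega_k<s'\ \text{ or }\ s<-\omega_k<s'
\end{equation}
for some numbers $s,s'$ and some Dirichlet eigenvalue $\omega_k$ of $\Omega$. Janczewska, M\"ockel and Waterstraat \cite[Thm.~5.1]{JMW} treated $p$ equations and replaced the scalar bounds by constant block diagonal matrices. Both conditions are only sufficient, and both imply that $S_0$ and $S_1$ are pointwise ordered. For $N=1$, a lower bound for the number of bifurcation points is given in \cite[Thm.~5.2]{W} under the further hypothesis that only finitely many $S_\lambda$ are degenerate. This hypothesis also appears in the counting results of \cite{PW} and \cite{GPW}.

The purpose of this paper is to answer the question completely. To each coefficient $S$ we attach an interval of integers $\cI(S)=\{m(S),\dots,m(S)+\nu(S)\}$, where $m(S)$ is a relative Morse index and $\nu(S)$ is the dimension of the solution space of \eqref{equlin}. Let $g\in\{0,1,2\}$ be the number of non-degenerate endpoints, and put
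\begin{equation}\label{dr}
d=\dist(\cI(S_0),\cI(S_1)),\qquad
r=\begin{cases}\lceil d/p\rceil&\text{if }N=1,\\ \min\{d,1\}&\text{if }N\geq2.\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:main}, states that \textit{the least number of bifurcation points of a family \eqref{equ} with the given endpoints is exactly $\min\{g,r\}$, and that it is exactly $r$ among families with even $G$}. The number is also $r$ among families whose degenerate parameter values are nowhere dense.

Thus $S_0$ and $S_1$ force bifurcation if and only if one of them is non-degenerate and its index lies outside the interval of the other. In Theorem \ref{thm:matrix} we express this condition by finite matrices whose entries are integrals of the coefficients, so that no knowledge about \eqref{equlin} is needed. The main theorem also decides which hypotheses of the earlier results are needed. Growth conditions on $G$ are not. Non-degeneracy can be dropped at either endpoint, but in general not at both. The finiteness hypothesis for $N=1$ can be dropped if $G$ is even, but in general two bifurcation points suffice to realise any spectral flow.

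Our lower bounds use a familiar method, the reduction of Amann and Zehnder \cite{AZ} combined with the continuation of critical groups \cite[Ch.~8]{MW}. In particular, the principle that disjoint index intervals and one non-degenerate endpoint yield bifurcation appears in Lu's work on Lagrangian systems \cite[\S1]{Lu}. The main novelty is that the bounds are attained for \textit{every} pair of endpoints on \textit{every} domain. The closest earlier converse is due to Alexander and Fitzpatrick \cite{AF}, who showed that at an isolated singular point a non-zero spectral flow is necessary for a path of Hessians to force bifurcation. Their result concerns arbitrary functionals on a Hilbert space. Here both the linear path and the nonlinearity have to come from a system of the form \eqref{equ}.

We proceed as follows. Section 2 introduces the index and relates it to bifurcation. In Section 3 we construct two kinds of families without bifurcation points, one through non-degenerate and one through degenerate coefficients. Section 4 contains the main theorem, and Section 5 derives criteria in terms of the coefficients. In Section 6 we discuss the case $N=1$ and give an explicit example. The appendix provides potentials with a Dirichlet eigenvalue of high multiplicity.

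\section{Index and bifurcation for \eqref{equ}}\label{sect:index}
Let $\Sym(p)$ be the space of real symmetric $p\times p$ matrices and $E=H^1_0(\Omega,\R^p)$. By a \textit{family from $S_0$ to $S_1$} we mean a system \eqref{equ} such that:
\begin{itemize}
\item[(A1)] $S:I\times\overline\Omega\to\Sym(p)$ is continuous.
\item[(A2)] $G:I\times\overline\Omega\times\R^p\to\R$ is twice differentiable in $z$, and $G$, $\nabla G$ and $D^2G$ are continuous and vanish for $z=0$.
\end{itemize}
We call the family \textit{regular} if, in addition, $S$ and $G$ are $C^2$ in all variables and $G$ vanishes for large $|z|$. Regular families satisfy the standing smoothness and growth assumptions of \cite{W} and \cite{JMW}. Solutions are bounded weak solutions in $E$. We say that $\lambda^*\in I$ is a bifurcation point if there are $\lambda_n\to\lambda^*$ and solutions $z_n\neq0$ for $\lambda_n$ with $\|z_n\|_\infty\to0$. This depends only on the values of $G$ near $z=0$.

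We use two standard facts about functions $z\in E$ with $|\Delta z|\leq\kappa|z|$. First, $L^q$ estimates and iteration give
\begin{equation}\label{boot}
\|z\|_{C^{1,1/2}(\overline\Omega)}\leq C_\kappa\|z\|_{L^2}.
\end{equation}
Secondly, by unique continuation \cite{Aronszajn}, such a function is zero if it vanishes on a non-empty open set. By \eqref{boot}, our bifurcation points are those defined by convergence in $E$ whenever $|\nabla G|\leq C|z|$, as is the case in \cite{W}. It also follows from \eqref{boot} that, at a bifurcation point $\lambda^*$, a subsequence of $z_n/\|z_n\|_\infty$ converges uniformly to a non-zero solution of \eqref{equlin} for $S_{\lambda^*}$. Hence $S_{\lambda^*}$ is degenerate.

Let us recall the Schur complement. Let $\cA$ be a selfadjoint operator and $V$ a finite dimensional invariant subspace of its domain, with orthogonal projection $\Pi$ and $\Pi^\perp=1-\Pi$. Assume that $\cA|_{V^\perp}$ has no spectrum in $(-\gamma,\gamma)$, and let $B$ be selfadjoint with $\|B\|<\gamma$. For every $\xi\in V$ there is exactly one $\Phi\xi\in\xi+V^\perp$ such that $(\cA-B)\Phi\xi\in V$. The symmetric operator $R(B)=(\cA-B)\Phi$ on $V$ is
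\[R(B)=\Pi(\cA-B)\Pi-\Pi B\Pi^\perp\big(\Pi^\perp(\cA-B)|_{V^\perp}\big)^{-1}\Pi^\perp B\Pi.\]
It depends analytically on $B$, and $\Phi$ maps its kernel isomorphically onto $\ker(\cA-B)$. Moreover,
\begin{equation}\label{schur}
\|R(B)-\Pi(\cA-B)\Pi\|\leq\frac{\|B\|^2}{\gamma-\|B\|},\qquad
\langle DR(B)[P]\xi,\xi\rangle=-\langle P\Phi\xi,\Phi\xi\rangle.
\end{equation}
The last identity follows by differentiating $\langle R(B)\xi,\xi\rangle=\langle(\cA-B)\Phi\xi,\Phi\xi\rangle$, since the derivative of $\Phi\xi$ lies in $V^\perp$.

For a continuous $S:\overline\Omega\to\Sym(p)$ we put $\|S\|=\max_x\|S(x)\|$ and consider the selfadjoint operator $\cA_S=-J\Delta-S$ in $L^2(\Omega,\R^p)$ with domain $H^2\cap E$. Its spectrum is discrete and unbounded in both directions, and we set $\nu(S)=\dim\ker\cA_S$. Let $0<\omega_1\leq\omega_2\leq\dots$ be the Dirichlet eigenvalues of $\Omega$, with $L^2$-orthonormal eigenfunctions $e_k$. Let $\Pi_n$ be the orthogonal projection onto
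\[H_n=\{e_1w_1+\dots+e_nw_n:\ w_1,\dots,w_n\in\R^p\}.\]
If $\omega_{n+1}>\|S\|$, the construction above applies to $\cA=-J\Delta$, $V=H_n$ and $B=S$. We denote the resulting operators by $\Phi_n$ and $R_n(S)$. We write $\mu$ for the number of negative and $\mu^*$ for the number of non-positive eigenvalues of a symmetric matrix, and $p_\pm$ for the multiplicity of the eigenvalue $\pm1$ of $J$. We define
\[m(S)=\mu(R_n(S))-np_-,\qquad m^*(S)=\mu^*(R_n(S))-np_-=m(S)+\nu(S),\]
\[\cI(S)=\{k\in\mathbb Z:\ m(S)\leq k\leq m^*(S)\}.\]
For non-degenerate endpoints, $m(S_0)-m(S_1)$ is the spectral flow considered in \cite{W}, although we shall not need this.

\begin{lemma}\label{lem:index}
The number $m(S)$ does not depend on $n$, and it has the following properties.
\begin{itemize}
\item[(i)] $\cI(S')\subset\cI(S)$ if $\|S'-S\|$ is sufficiently small.
\item[(ii)] If $S\leq S'$ pointwise, then $m(S)\leq m(S')$ and $m^*(S)\leq m^*(S')$.
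\item[(iii)] If $P:\overline\Omega\to\Sym(p)$ is continuous and the form $\int_\Omega\langle Pz,z\rangle\,dx$ on $\ker\cA_S$ is non-degenerate with $j$ positive squares, then $\cI(S+tP)=\{m(S)+j\}$ for small $t>0$.
\item[(iv)] For a constant matrix $C$,
\[m(C)=\sum_{k=1}^\infty\big(\mu(\omega_kJ-C)-p_-\big),\qquad m^*(C)=\sum_{k=1}^\infty\big(\mu^*(\omega_kJ-C)-p_-\big).\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $n<n'$. Then $H_{n'}$ is the direct sum of $X=\Pi_{n'}\Phi_nH_n$ and $Y=H_{n'}\cap H_n^\perp$. By uniqueness $\Phi_{n'}\Pi_{n'}\Phi_n=\Phi_n$, so that $R_{n'}(S)\Pi_{n'}\Phi_n=R_n(S)$. Hence $X$ and $Y$ are orthogonal for the form of $R_{n'}(S)$, and its restriction to $X$ is equivalent to the form of $R_n(S)$. The restriction to $Y$ is non-degenerate. Indeed, if $y\in Y$ and $R_{n'}(S)y\in H_n$, then $z=\Phi_{n'}y$ lies in $H_n^\perp$ and $\cA_Sz\in H_n$, whence $z=0$. The same holds for $tS$ with $t\in I$. So the Morse index on $Y$ equals its value $(n'-n)p_-$ for $S=0$, which proves the independence of $n$.

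Property (i) follows from the continuity of $R_n$. By \eqref{schur}, $R_n$ is non-increasing along the segment from $S$ to $S'\geq S$, which gives (ii). Property (iii) is first order perturbation theory for the matrices $R_n(S+tP)$, again by \eqref{schur}. Finally, $R_n(C)$ is the direct sum of the matrices $\omega_kJ-C$ for $k\leq n$.
\end{proof}

\noindent By (i) and by (iii) for $P=\pm I_p$, the function $t\mapsto m(S+tI_p)$ is left continuous and jumps exactly at the eigenvalues of $\cA_S$, each time by the multiplicity. We can therefore list these eigenvalues with multiplicities as a non-decreasing sequence $\{\sigma_k(S)\}_{k\in\mathbb Z}$ in such a way that $m(S+tI_p)\geq k$ if and only if $\sigma_k(S)<t$. By (ii) we have $|\sigma_k(S)-\sigma_k(S')|\leq\|S-S'\|$, and
\begin{equation}\label{gap}
\cI(S+tI_p)=\{k\}\iff\sigma_k(S)<t<\sigma_{k+1}(S).
\end{equation}

Next we recall three facts from \cite[Ch.~8]{MW} on the rational critical groups $C_q(\varphi)$ of a $C^2$ function $\varphi$ on a Euclidean space at an isolated critical point $0$ with Hessian $R$.
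\begin{itemize}
\item[(C1)] $C_q(\varphi)=0$ unless $\mu(R)\leq q\leq\mu^*(R)$. If $R$ is invertible, then $C_{\mu(R)}(\varphi)\neq0$.
\item[(C2)] $\sum_q(-1)^q\dim C_q(\varphi)$ is the local Brouwer degree of $\nabla\varphi$ at $0$.
\item[(C3)] Let $\varphi_\lambda$ be a path of $C^2$ functions which is continuous in the $C^1$ norm on a closed ball about $0$. If $0$ is the only critical point of each $\varphi_\lambda$ in this ball, then $\dim C_q(\varphi_\lambda)$ does not depend on $\lambda$.
\end{itemize}

\begin{prop}\label{prop:bif}
Assume (A1) and (A2), and let $(t,t')\subset I$ contain no bifurcation point. Suppose that for some $\lambda'\in(t,t')$ either $S_{\lambda'}$ is non-degenerate or $G(\lambda',x,\cdot)$ is even for all $x$. Then there is an integer which belongs to $\cI(S_\lambda)$ for all $\lambda\in[t,t']$.
\end{prop}

\begin{proof}
We multiply $G$ by $\chi(|z|^2/\rho^2)$, where $\chi$ is a cut-off function equal to $1$ near $0$. By (A2) we then have $\|D^2G\|\leq1$ everywhere if $\rho$ is small. This affects neither the bifurcation points nor evenness. The solutions are now the critical points of the $C^2$ functionals
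\[f_\lambda(z)=\int_\Omega\Big(\frac12\sum_{i=1}^N\langle J\partial_iz,\partial_iz\rangle-\frac12\langle S_\lambda z,z\rangle-G(\lambda,x,z)\Big)dx,\qquad z\in E.\]
Choose $n$ with $\omega_{n+1}>\kappa:=1+\max_\lambda\|S_\lambda\|$. For $\xi\in H_n$, the map
\[y\mapsto(-J\Delta)^{-1}(1-\Pi_n)\big(S_\lambda(\xi+y)+\nabla G(\lambda,\cdot,\xi+y)\big)\]
is a contraction of $E\cap H_n^\perp$ for the norm $\|\nabla y\|_{L^2}$, with constant $\kappa/\omega_{n+1}$. Its fixed point $y_\lambda(\xi)$ is continuous in $(\lambda,\xi)$ and $C^1$ in $\xi$, and $y_\lambda(0)=0$. With $z=\xi+y_\lambda(\xi)$, the function $\varphi_\lambda(\xi)=f_\lambda(z)$ has the gradient
\[\nabla\varphi_\lambda(\xi)=-J\Delta\xi-\Pi_n\big(S_\lambda z+\nabla G(\lambda,\cdot,z)\big).\]
So $\varphi_\lambda$ is $C^2$, its critical points correspond to the solutions of \eqref{equ}, and its Hessian at $0$ is $R_n(S_\lambda)$.

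By \eqref{boot} and the absence of bifurcation points, (C3) applies on every compact subinterval of $(t,t')$. Moreover, some group $C_q(\varphi_{\lambda'})$ is not zero. If $S_{\lambda'}$ is non-degenerate, this follows from (C1). In the other case $\varphi_{\lambda'}$ is even, and it follows from (C2) and Borsuk's theorem. Hence $C_q(\varphi_\lambda)\neq0$ for all $\lambda\in(t,t')$, and (C1) gives $q-np_-\in\cI(S_\lambda)$. By Lemma \ref{lem:index}(i), this also holds at $t$ and $t'$.
\end{proof}

\section{Families without bifurcation}\label{sect:constr}
We now work in the separable Banach space $\cX=C^2(\overline\Omega,\Sym(p))$. A family will be called \textit{polynomial} if $\lambda\mapsto S_\lambda$ is a continuous, piecewise smooth path in $\cX$, and $G$ is a polynomial in $z$ without terms of degree less than three whose coefficients are such paths in $C^2(\overline\Omega)$. A polynomial family becomes regular if we reparametrise $I$ by a smooth homeomorphism that is flat at the break points and multiply $G$ by $\chi(|z|^2)$. This preserves evenness, the number of bifurcation points and the number of degenerate parameter values.

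Our first lemma rests on the transversality method for multiple eigenvalues of Uhlenbeck \cite{Uhlenbeck} and Teytel \cite{Teytel}.

\begin{lemma}\label{lem:conn}
For each $k\in\mathbb Z$, any two elements of $U_k=\{S\in\cX:\cI(S)=\{k\}\}$ are joined by a smooth path in $U_k$.
\end{lemma}

\begin{proof}
Let $z_1,z_2\in\ker\cA_S$ be linearly independent. We claim that the map
\begin{equation}\label{onto}
\cX\ni P\mapsto\Big(\int_\Omega\langle Pz_i,z_j\rangle\,dx\Big)_{i,j=1,2}\in\Sym(2)
\end{equation}
is onto. If not, then $\sum c_{ij}z_i(x)z_j(x)^T=0$ for all $x$ and some non-zero symmetric matrix $(c_{ij})$. After a change of basis in the span of $z_1,z_2$, this reads $z_1z_1^T=cz_2z_2^T$ with $c\in\{-1,0,1\}$. For $c\leq0$ we get $z_1=0$. For $c=1$ we get $z_1(x)=\pm z_2(x)$, with a constant sign on any ball on which $z_1$ has no zero. Unique continuation then gives $z_1=\pm z_2$ on $\Omega$. Both conclusions are false, which proves the claim.

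Now let $\nu(S)=\ell\geq2$, and form the Schur complement $R(P)$ for $\cA=\cA_S$ and $V=\ker\cA_S$. For small $P$, we have $\nu(S+P)=\ell$ if and only if $R(P)=0$. By \eqref{schur} and the surjectivity of \eqref{onto}, a $2\times2$ principal block of $R$ is a submersion near $P=0$. So the set $\{\nu=\ell\}$ is locally contained in a smooth submanifold of codimension three. As $\cX$ is separable, $\{\nu\geq2\}$ is covered by countably many such submanifolds $\Sigma_j$.

Given $S,S'\in U_k$, consider the submersion
\[\Psi:(0,1)\times\R\times\cX\to\cX,\qquad\Psi(t,s,P)=(1-t)S+tS'+t(1-t)P+sI_p.\]
The projection $(t,s,P)\mapsto P$ restricts to a Fredholm map of index $2-3=-1$ on the manifold $\Psi^{-1}(\Sigma_j)$. Its image is meagre by the Sard--Smale theorem \cite{Smale}. Choose $P$ outside all these images and put $T_t=(1-t)S+tS'+t(1-t)P$. Then all eigenvalues of $\cA_{T_t}$ are simple for $0<t<1$. In particular $\sigma_k(T_t)<\sigma_{k+1}(T_t)$, and for $t=0,1$ these two numbers enclose $0$. So there is a smooth function $s$ with $s(0)=s(1)=0$ and $\sigma_k(T_t)<s(t)<\sigma_{k+1}(T_t)$. By \eqref{gap}, the path $T_t+s(t)I_p$ lies in $U_k$.
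\end{proof}

\begin{lemma}\label{lem:leave}
Let $S\in\cX$ and $k\in\cI(S)$. There are $P\in\cX$, a form $G(x,z)$ of degree four in $z$ with smooth coefficients, and $\delta>0$ such that $S+tP\in U_k$ for $0<t\leq\delta$, and the systems $\cA_{S+tP}z=\nabla G(x,z)$, $t\in[0,\delta]$, have no bifurcation point.
\end{lemma}

\begin{proof}
If $S$ is non-degenerate, take $P=0$ and $G=0$. Otherwise let $V=\ker\cA_S$. The functionals $z\mapsto\langle z(x),w\rangle$ with $x\in\Omega$ and $w\in\R^p$ span the dual of $V$. Select a basis $l_j(z)=\langle z(x_j),w_j\rangle$, $1\leq j\leq\nu(S)$, from them. Put $\varepsilon_j=1$ for $j\leq k-m(S)$ and $\varepsilon_j=-1$ otherwise, and for $z\in V$ define $z^*\in V$ by $l_j(z^*)=\varepsilon_jl_j(z)$. With non-negative $\eta_j\in C_c^\infty(\Omega)$ of integral one, set
\[P(x)=\sum_j\varepsilon_j\eta_j(x)w_jw_j^T,\qquad G(x,z)=\frac14\sum_j\varepsilon_j\eta_j(x)\langle z,w_j\rangle^4.\]
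As the supports of the $\eta_j$ shrink to the points $x_j$, the three integrals
\[\int_\Omega\langle Pz,z\rangle\,dx,\qquad\int_\Omega\langle Pz,z^*\rangle\,dx,\qquad\int_\Omega\langle\nabla G(x,z),z^*\rangle\,dx\]
converge to $\sum\varepsilon_jl_j(z)^2$, $\sum l_j(z)^2$ and $\sum l_j(z)^4$, uniformly on the unit sphere of $V$. We fix the $\eta_j$ so that the first is a non-degenerate form with $k-m(S)$ positive squares and the other two are positive on $V\setminus\{0\}$. By Lemma \ref{lem:index}(iii), $S+tP\in U_k$ for small $t>0$.

It remains to exclude bifurcation at $t=0$. Suppose that $z_n\neq0$ are solutions for $t_n\geq0$, where $t_n\to0$ and $\rho_n=\|z_n\|_\infty\to0$. We may assume that $y_n=z_n/\rho_n$ converges uniformly to some $z\in V\setminus\{0\}$. Testing the equation with $z^*\in\ker\cA_S$ gives
\[0=t_n\rho_n\int_\Omega\langle Py_n,z^*\rangle\,dx+\rho_n^3\int_\Omega\langle\nabla G(x,y_n),z^*\rangle\,dx.\]
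Both integrals are positive for large $n$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:nondeg}
If $S,S'\in\cX$ and $\cI(S)\cap\cI(S')\neq\emptyset$, then there is a polynomial family from $S$ to $S'$ with even $G$ which has no bifurcation point in $I$ and is non-degenerate for $0<\lambda<1$.
\end{prop}

\begin{proof}
Let $k$ be a common element. Near the two endpoints use the families of Lemma \ref{lem:leave}. Join their linear parts in $U_k$ by Lemma \ref{lem:conn}, and interpolate linearly between the two quartic forms. Non-degenerate parameter values are never bifurcation points.
\end{proof}

\noindent The second construction stays among the degenerate coefficients, and it is not obstructed by the index at all.

\begin{prop}\label{prop:deg}
If $S,S'\in\cX$ are both degenerate, then there is a polynomial family from $S$ to $S'$ which has only the zero solution for every $\lambda\in I$.
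\end{prop}

\begin{proof}
Let $\mathcal Z$ be the set of pairs $(T,\phi)\in\cX\times C^2(\overline\Omega,\R^p)$ with $0\neq\phi\in\ker\cA_T$. Let $Q_\pm=\frac12(I_p\pm J)$, and fix unit vectors $w_\pm$ with $Jw_\pm=\pm w_\pm$. We first join a pair of the form $(S,\phi_0)$ to $(\omega_1J,e_1w_-)$ by a piecewise smooth path in $\mathcal Z$.

The operators $\cA_{(1-t)S}$ have a common domain and compact resolvents, and they depend analytically on $t$. By Rellich's theorem \cite[Thm.~VII.3.9]{Kato}, their eigenvalues and normalised eigenfunctions are given by analytic functions on all of $I$. The eigenfunctions can be taken real because the operators are real. Choose such a branch $(\sigma(t),\phi_t)$ with $\sigma(0)=0$ and put $T_t=(1-t)S+\sigma(t)I_p$. Then $\phi_t=(-J\Delta)^{-1}T_t\phi_t$. Iterating this identity with $L^q$ and Schauder estimates shows that $t\mapsto\phi_t$ is smooth in $C^2(\overline\Omega,\R^p)$. So $(T_t,\phi_t)$ is a path in $\mathcal Z$ from $(S,\phi_0)$ to $(\sigma(1)I_p,\phi_1)$.

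Here $\sigma(1)=\pm\omega_j$ for some $j$, and $J\phi_1=\pm\phi_1$. For the upper sign, we continue along the three segments
\[(\omega_jI_p,\phi_1)\to(\omega_jQ_+-\omega_1Q_-,\phi_1)\to(\omega_jQ_+-\omega_1Q_-,e_1w_-)\to(\omega_1J,e_1w_-).\]
They lie in $\mathcal Z$, since the $Q_+$ and $Q_-$ components decouple and $\phi_1$ is orthogonal to $e_1w_-$. For the lower sign, the symmetric construction ends at $(\omega_1J,e_1w_+)$, and one more segment leads to $(\omega_1J,e_1w_-)$.

Doing the same for $S'$, we obtain a piecewise smooth path $(S_\lambda,\phi_\lambda)$ in $\mathcal Z$ with $S_0=S$ and $S_1=S'$. Now let
\[G(\lambda,x,z)=\langle\phi_\lambda(x),z\rangle|z|^2.\]
If $z$ solves \eqref{equ}, then testing with $\phi_\lambda$ gives
\[0=\langle\cA_{S_\lambda}z,\phi_\lambda\rangle_{L^2}=\int_\Omega\big(|\phi_\lambda|^2|z|^2+2\langle\phi_\lambda,z\rangle^2\big)\,dx.\]
So $z$ vanishes on the non-empty open set $\{\phi_\lambda\neq0\}$. As $z$ is bounded, we have $|\Delta z|\leq\kappa|z|$, and unique continuation yields $z=0$.
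\end{proof}

\noindent Finally, we need to know how long the intervals $\cI(S)$ can be.

\begin{lemma}\label{lem:long}
\begin{itemize}
\item[(i)] If $N=1$, then $\nu(S)\leq p$ for every continuous $S$, and for every $k\in\mathbb Z$ there is $S\in\cX$ with $\cI(S)=\{k,\dots,k+p\}$.
\item[(ii)] If $N\geq2$, then every finite set of integers is contained in $\cI(S)$ for some $S\in\cX$.
\end{itemize}
\end{lemma}

\begin{proof}
After an orthogonal change of coordinates in $\R^p$, we have $J=\diag(I_{p_+},-I_{p_-})$.

(i) A solution of \eqref{equlin} is determined by its derivative at one end of $\Omega$, so $\nu(S)\leq p$. The eigenvalues $\omega_j$ are simple. For
\[S=\diag(\omega_{i_1},\dots,\omega_{i_{p_+}},-\omega_{j_1},\dots,-\omega_{j_{p_-}}),\]
Lemma \ref{lem:index}(iv) gives $\nu(S)=p$ and $m(S)=\sum_a(i_a-1)-\sum_bj_b$. Since $p_\pm\geq1$, every integer has this form.

(ii) By Lemma \ref{lem:mult}, there is $q\in C^\infty(\overline\Omega)$ for which the dimension $\ell$ of the Dirichlet kernel of $-\Delta-q$ is as large as we like. Let $S=\diag(q,0,\dots,0,-q)$. Then $R_n(S)$ is the direct sum of an $n\times n$ matrix $R$ of nullity $\ell$, the matrix $-R$, and an invertible matrix of Morse index $n(p_--1)$. As $\mu(R)+\mu(-R)=n-\ell$, we get $\cI(S)=\{-\ell,\dots,\ell\}$.
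\end{proof}

\section{The least number of bifurcation points}\label{sect:main}
Recall that $g$ is the number of non-degenerate endpoints and that $d$ and $r$ were defined in \eqref{dr}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded connected open set with smooth boundary, and let $S_0,S_1\in C^2(\overline\Omega,\Sym(p))$.
\begin{itemize}
\item[(i)] Every family from $S_0$ to $S_1$ has at least $\min\{g,r\}$ bifurcation points in $(0,1)$. There is a regular family from $S_0$ to $S_1$ with exactly $\min\{g,r\}$ bifurcation points in $[0,1]$.
\item[(ii)] If $G$ is even in $z$, or if the set of $\lambda$ for which $S_\lambda$ is degenerate has empty interior, then there are at least $r$ bifurcation points in $(0,1)$. There is a regular family from $S_0$ to $S_1$ with even $G$, finitely many degenerate parameter values and exactly $r$ bifurcation points in $[0,1]$.
\end{itemize}
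The lower bounds also hold if $S_0$ and $S_1$ are merely continuous.
\end{theorem}

\begin{proof}
We begin with the lower bounds. We may assume that there are only finitely many bifurcation points $t_1<\dots<t_l$ in $(0,1)$, and we set $t_0=0$ and $t_{l+1}=1$. Suppose that Proposition \ref{prop:bif} applies to each of the intervals $(t_j,t_{j+1})$. It provides integers $k_j\in\cI(S_{t_j})\cap\cI(S_{t_{j+1}})$ for $0\leq j\leq l$, and so
\begin{equation}\label{count}
d\leq|k_l-k_0|\leq\sum_{j=1}^l|k_j-k_{j-1}|\leq\sum_{j=1}^l\nu(S_{t_j}).
\end{equation}
Thus $l\geq1$ if $d>0$, and $d\leq lp$ if $N=1$ by Lemma \ref{lem:long}(i). In either case $l\geq r$.

Under the hypotheses of (ii), the proposition does apply to every interval. In (i), it applies to any interval adjacent to a non-degenerate endpoint, because non-degeneracy is an open condition. If $l<g$, then every interval is of this kind, and so $l\geq r$. Hence $l\geq\min\{g,r\}$.

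In view of these bounds, it remains to construct a polynomial family as in (ii) with at most $r$ bifurcation points, and a polynomial family with at most $g$ bifurcation points.

For the first, choose $k_0\in\cI(S_0)$ and $k_r\in\cI(S_1)$ at distance $d$. If $N=1$, interpolate them by integers $k_1,\dots,k_{r-1}$ with $|k_j-k_{j-1}|\leq p$. In every dimension, Lemma \ref{lem:long} now yields $T_1,\dots,T_r\in\cX$ with $k_{j-1},k_j\in\cI(T_j)$. Put $T_0=S_0$ and $T_{r+1}=S_1$, and concatenate the $r+1$ families from $T_j$ to $T_{j+1}$ given by Proposition \ref{prop:nondeg}. To make $G$ continuous, multiply it by a smooth function of $\lambda$ which equals $1$ near $0$ and $1$ and vanishes near the $r$ junctions. The endpoints are not bifurcation points, and the only other parameter values that can be degenerate are the junctions.

For the second, put $S_0'=S_0$ if $S_0$ is degenerate. Otherwise put $S_0'=S_0+\sigma I_p$, where $\sigma$ is the least positive eigenvalue of $\cA_{S_0}$. Then $S'_0$ is the only degenerate point of the segment from $S_0$ to $S_0'$. Define $S_1'$ in the same way, and join $S_0'$ to $S_1'$ by Proposition \ref{prop:deg}. At each non-degenerate endpoint attach the corresponding segment, keeping $G$ independent of $\lambda$ on it. Only the $g$ junctions can be bifurcation points of the resulting family.
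\end{proof}

\noindent We say that $S_0$ and $S_1$ \textit{force bifurcation} if every family from $S_0$ to $S_1$ has a bifurcation point.

\begin{cor}\label{cor:iff}
Two coefficients $S_0,S_1\in\cX$ force bifurcation if and only if at least one of them is non-degenerate and $\cI(S_0)\cap\cI(S_1)=\emptyset$. They force bifurcation for all even $G$ if and only if $\cI(S_0)\cap\cI(S_1)=\emptyset$.
\end{cor}

\begin{rem}
For $N\geq2$, our families with a single bifurcation point pass through a coefficient of large nullity. If it is known that $\nu(S_\lambda)\leq\nu_0$ for all $\lambda$, then \eqref{count} gives at least $d/\nu_0$ bifurcation points under either hypothesis of Theorem \ref{thm:main}(ii). Note also that the indefiniteness of $J$ matters. For a single equation, the analogue of Lemma \ref{lem:long}(ii) fails because the lowest eigenvalue is simple.
\end{rem}

\section{Bifurcation from the coefficients}\label{sect:coeff}
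We now restate Corollary \ref{cor:iff} without reference to the solutions of \eqref{equlin}. If $\omega_{n+1}>\|S\|$, let $M_n(S)$ be the symmetric $np\times np$ matrix with the blocks
\[\omega_k\delta_{kl}J-\int_\Omega S(x)e_k(x)e_l(x)\,dx,\qquad1\leq k,l\leq n.\]
With $\epsilon_n(S)=\|S\|^2/(\omega_{n+1}-\|S\|)$, we put
\[\cI_n(S)=\big\{k\in\mathbb Z:\ \mu(M_n(S)+\epsilon_n(S))\leq k+np_-\leq\mu^*(M_n(S)-\epsilon_n(S))\big\}.\]

\begin{theorem}\label{thm:matrix}
We have $\cI(S)\subset\cI_n(S)$, with equality for all large $n$. Consequently, $S_0,S_1\in\cX$ force bifurcation if and only if there is $n$ such that one of the sets $\cI_n(S_0)$ and $\cI_n(S_1)$ consists of a single integer which does not belong to the other.
\end{theorem}

\begin{proof}
The matrix $M_n(S)$ represents $\Pi_n\cA_S\Pi_n$. So \eqref{schur} gives
\[M_n(S)-\epsilon_n(S)\leq R_n(S)\leq M_n(S)+\epsilon_n(S),\]
and the inclusion follows. By Lemma \ref{lem:index}(iii), there is $\delta>0$ with $m(S-\delta I_p)=m(S)$ and $m^*(S+\delta I_p)=m^*(S)$. For large $n$,
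\[R_n(S-\delta I_p)\geq M_n(S)+\delta-\epsilon_n(S-\delta I_p)\geq M_n(S)+\epsilon_n(S),\]
and likewise $R_n(S+\delta I_p)\leq M_n(S)-\epsilon_n(S)$. This proves equality. The last assertion now follows from Corollary \ref{cor:iff}.
\end{proof}

\noindent We give two criteria in closed form. In both, (A1) and (A2) are assumed and the endpoints may be exchanged. The first concerns comparison with constant matrices, whose indices are given by Lemma \ref{lem:index}(iv).

\begin{cor}\label{cor:comp}
Let $C_0,C_1\in\Sym(p)$ satisfy $S_0\leq C_0$ and $C_1\leq S_1$ on $\Omega$. Then \eqref{equ} has a bifurcation point in $(0,1)$ in each of the following cases:
\begin{itemize}
\item[(i)] $S_0$ is non-degenerate and $m(C_0)<m(C_1)$;
\item[(ii)] $S_1$ is non-degenerate and $m^*(C_0)<m^*(C_1)$;
\item[(iii)] $S_0$ and $S_1$ are non-degenerate and $m(C_0)<m^*(C_1)$;
\item[(iv)] $G$ is even and $m^*(C_0)<m(C_1)$.
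\end{itemize}
\end{cor}

\begin{proof}
In each case Lemma \ref{lem:index}(ii) yields $m^*(S_0)<m(S_1)$, as $m=m^*$ at non-degenerate coefficients. So $d\geq1$, and Theorem \ref{thm:main} applies.
\end{proof}

\noindent Condition \eqref{condW} implies all four inequalities for $C_0=sI_p$ and $C_1=s'I_p$. The eigenvalue conditions of \cite[Thm.~5.1]{JMW} imply those in (i) and (ii). Hence both earlier theorems remain true with one degenerate endpoint. They fail with two. For example, $S_0=I_p$ and $S_1=9I_p$ satisfy \eqref{condW} on $\Omega=(0,\pi)$, and yet Proposition \ref{prop:deg} joins them without bifurcation.

The second criterion needs no ordering of the endpoints and no separate check of non-degeneracy.

\begin{cor}\label{cor:int}
Suppose that $c_0<0<a_0$ and $c_1>0$ on $\overline\Omega$, and that
\begin{equation}\label{condint}
\int_\Omega\Big(a_1-\frac{(\omega_k-b_1)^2}{c_1}\Big)e_k^2\,dx>0
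\end{equation}
for some $k$. Then \eqref{equuv} has a bifurcation point in $(0,1)$.
\end{cor}

\begin{proof}
Let $(u,v)$ solve \eqref{equlin} for $tS_0$, where $0<t\leq1$. Testing the equation for $\Delta u$ with $v$ and the equation for $\Delta v$ with $u$ gives $\int_\Omega(a_0u^2-c_0v^2)\,dx=0$, and so $u=v=0$. Thus $tS_0$ is non-degenerate for all $t\in I$, and $\cI(S_0)=\cI(0)=\{0\}$ by Lemma \ref{lem:index}(i).

Denote the integral in \eqref{condint} by $\theta$, and let $h=(\omega_k-b_1)e_k/c_1$. For $z=(te_k,v)$ with $t\in\R$ and $v$ in the span of $e_1,\dots,e_n$, we have
\[\langle\cA_{S_1}z,z\rangle_{L^2}=-\int_\Omega c_1(v-th)^2\,dx-\theta t^2\leq-\delta\|z\|^2_{L^2},\]
where $\delta>0$ does not depend on $n$. So for large $n$ the matrix $M_n(S_1)+\epsilon_n(S_1)$ is negative definite on a space of dimension $n+1$. As $p_-=1$, Theorem \ref{thm:matrix} gives $m(S_1)\geq1$. Hence $d\geq1$ and $g\geq1$.
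\end{proof}

\noindent Nothing is required of $b_0$ here. For $b_1=0$ and $c_1=1$ it suffices that $\int_\Omega a_1e_1^2\,dx>\omega_1^2$. If $a_1$ is negative somewhere, then $S_0$ and $S_1$ are not ordered, so that neither \cite[Thm.~4.2]{W} nor \cite[Thm.~5.1]{JMW} applies.

\section{The case $N=1$}\label{sect:ode}
Let now $\Omega=(0,\pi)$ and $p=2$. The eigenvalues of $-J\Delta$ are the numbers $k|k|$ for integers $k\neq0$, and they are simple.

\begin{cor}\label{cor:ode}
Assume (A1) and (A2). Let $S_0\leq sI_2$ and $s'I_2\leq S_1$ with $s<s'$, and let $\Gamma$ be the number of integers $k\neq0$ with $s<k|k|<s'$. If $G$ is even, or if the degenerate parameter values are nowhere dense, then \eqref{equuv} has at least $\lceil\Gamma/2\rceil$ bifurcation points in $(0,1)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:index}, $d\geq m(s'I_2)-m^*(sI_2)=\Gamma$. Now apply Theorem \ref{thm:main}(ii).
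\end{proof}

\noindent For even $G$, this removes both the non-degeneracy and the finiteness hypothesis from the count in \cite[Thm.~5.2]{W}. For general $G$ the finiteness hypothesis cannot be omitted, even for autonomous systems. To see this, we use the coordinates $z_{1,2}=(u\pm v)/\sqrt2$, in which $J=\diag(1,-1)$. With $S=\diag(s_1,s_2)$ and $G=z_2|z|^2$, the system is
\begin{equation}\label{example}
\left\{
\begin{aligned}
-z_1''&=s_1z_1+2z_1z_2&&\text{in }(0,\pi),\\
z_2''&=s_2z_2+z_1^2+3z_2^2&&\text{in }(0,\pi),\\
z(0)&=z(\pi)=0.
\end{aligned}
\right.
\end{equation}
Fix $k\geq3$, put $s=k^2+\frac12$, and let $(s_1,s_2)$ run along the polygon
\[(0,0)\to(0,-1)\to(s,-1)\to(s,s).\]
Then $S_0=0$ and $S_1=sI_2$ are non-degenerate, and $d=k$. The first and the last segment are non-degenerate except at the two corners. On the middle segment, testing the second equation with $\sin x$ gives
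\[\int_0^\pi(z_1^2+3z_2^2)\sin x\,dx=0,\]
so there is only the zero solution. Hence only the two corners can be bifurcation points, and both are by Theorem \ref{thm:main}(i). Thus \eqref{example} has exactly two bifurcation points, while its spectral flow has the arbitrarily large absolute value $k$.

\appendix
\section{Potentials with eigenvalues of high multiplicity}
The proof of the following lemma uses Colin de Verdi\`ere's method of preserving a multiple eigenvalue under approximation by means of a transversality condition \cite{CdV1,CdV2}. We include it because we need the statement on a prescribed domain.

\begin{lemma}\label{lem:mult}
If $N\geq2$, then there are $q\in C^\infty(\overline\Omega)$ for which the Dirichlet kernel of $-\Delta-q$ has arbitrarily large dimension.
\end{lemma}

\begin{proof}
Let $\ell$ be even and $\varrho=5^{\ell-1}$. By Jacobi's two square theorem, the set $\mathcal P$ of pairs $(j,k)$ of positive integers with $j^2+k^2=\varrho$ has $\ell$ elements. After a translation, $\Omega$ contains the closure of a box $Q=(0,\pi/\alpha)^2\times(0,\pi/\beta)^{N-2}$ with $3\beta^2>\varrho\alpha^2$. The eigenspace $W$ of the Dirichlet eigenvalue $\Lambda=\varrho\alpha^2+(N-2)\beta^2$ of $Q$ has the basis
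\[u_{(j,k)}=\sin(j\alpha x_1)\sin(k\alpha x_2)\prod_{i=3}^N\sin(\beta x_i),\qquad(j,k)\in\mathcal P.\]
The products $u_au_b$ for unordered pairs $a,b\in\mathcal P$, with $a=b$ allowed, are linearly independent. Indeed, as a trigonometric polynomial in $(\alpha x_1,\alpha x_2)$, the product $u_au_b$ has the frequencies $\tilde a+\tilde b$, where $\tilde a$ and $\tilde b$ arise from $a$ and $b$ by changing signs of coordinates. A non-zero vector is the sum of at most one unordered pair of points on a circle about the origin. So the frequency $a+b$ occurs in $u_au_b$ and in no other product. It follows that, for every basis $\psi_1,\dots,\psi_\ell$ of $W$, there is a linear map $Y\mapsto h_Y$ from $\Sym(\ell)$ to $C_c^\infty(Q)$ with
\begin{equation}\label{hY}
\int_Qh_Y\psi_i\psi_j\,dx=Y_{ij}.
\end{equation}

Let $\theta\geq0$ be a smooth function on $\R^N$ whose zero set is $\overline Q$, and consider $-\Delta+\tau\theta$ on $\Omega$ as $\tau\to\infty$. By the min-max principle, its $j$-th Dirichlet eigenvalue is at most the $j$-th eigenvalue of $Q$. Hence its orthonormal eigenfunctions $v_j^\tau$ are bounded in $H^1_0(\Omega)$ for each $j$, and $\int_\Omega\theta(v_j^\tau)^2\,dx\to0$. Along a sequence $\tau\to\infty$, the eigenvalues converge and the $v^\tau_j$ converge weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. The limits vanish outside $Q$, so they lie in $H_0^1(Q)$. Testing with $C_c^\infty(Q)$ shows that they are orthonormal eigenfunctions of $Q$. Thus the $j$-th limiting eigenvalue is at least, and so equal to, the $j$-th eigenvalue of $Q$.

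Consequently, along this sequence, $\cA_\tau=-\Delta+\tau\theta-\Lambda$ has $\ell$ eigenvalues that tend to $0$. The corresponding orthonormal eigenfunctions $\psi_i^\tau$ converge in $L^2$ to a basis $\psi_i$ of $W$. For large $\tau$, the rest of the spectrum avoids a fixed interval $(-\gamma,\gamma)$. Choose $h_Y$ as in \eqref{hY} for this basis. For small $Y$, let $R_\tau(Y)\in\Sym(\ell)$ be the matrix, in the basis $\psi_i^\tau$, of the Schur complement of $\cA_\tau-h_Y$ on the span of the $\psi_i^\tau$. By \eqref{schur} and \eqref{hY}, there are $C,\rho_0>0$ and $\delta_\tau\to0$ such that
\[\|R_\tau(Y)+Y\|\leq\delta_\tau+C\|Y\|^2\qquad\text{for }\|Y\|\leq\rho_0.\]
Fix $0<\rho\leq\min\{\rho_0,1/(2C)\}$. For large $\tau$, the continuous map $Y\mapsto Y+R_\tau(Y)$ sends the closed ball of radius $\rho$ into itself. By Brouwer's fixed point theorem, $R_\tau(Y)=0$ for some $Y$. Then $\ker(\cA_\tau-h_Y)$ has dimension $\ell$, and we take $q=\Lambda+h_Y-\tau\theta$.
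\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} J.C. Alexander, P.M. Fitzpatrick, \textit{Spectral flow is a complete invariant for detecting bifurcation of critical points}, Trans. Amer. Math. Soc. 368 (2016), 4439--4459.
\bibitem{AZ} H. Amann, E. Zehnder, \textit{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 539--603.
\bibitem{Aronszajn} N. Aronszajn, \textit{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{CdV1} Y. Colin de Verdi\`ere, \textit{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 599--615.
\bibitem{CdV2} Y. Colin de Verdi\`ere, \textit{Sur une hypoth\`ese de transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988), 184--193.
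\bibitem{FPR} P.M. Fitzpatrick, J. Pejsachowicz, L. Recht, \textit{Spectral flow and bifurcation of critical points of strongly-indefinite functionals. Part I: General theory}, J. Funct. Anal. 162 (1999), 52--95.
\bibitem{GPW} D. Garrisi, A. Portaluri, L. Wu, \textit{Fixed-space indices and symmetry breaking in variational problems}, arXiv:2611.19490.
\bibitem{JMW} J. Janczewska, M. M\"ockel, N. Waterstraat, \textit{Bifurcation for a class of indefinite elliptic systems by comparison theory for the spectral flow via an index theorem}, arXiv:2405.19473.
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Lu} G. Lu, \textit{Bifurcations in Lagrangian systems and geodesics I}, arXiv:2603.20551.
\bibitem{MW} J. Mawhin, M. Willem, \textit{Critical Point Theory and Hamiltonian Systems}, Springer, 1989.
\bibitem{PW} J. Pejsachowicz, N. Waterstraat, \textit{Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type}, J. Fixed Point Theory Appl. 13 (2013), 537--560.
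\bibitem{Smale} S. Smale, \textit{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem{Szulkin} A. Szulkin, \textit{Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems}, Differential Integral Equations 7 (1994), 217--234.
\bibitem{Teytel} M. Teytel, \textit{How rare are multiple eigenvalues?}, Comm. Pure Appl. Math. 52 (1999), 917--934.
\bibitem{Uhlenbeck} K. Uhlenbeck, \textit{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.
\bibitem{W} N. Waterstraat, \textit{Spectral flow and bifurcation for a class of strongly indefinite elliptic systems}, arXiv:1512.04109.
\end{thebibliography}

\end{document}
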